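\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\half{\tfrac12}

\begin{document}

\begin{center}
{\Large The bulk of the $c=1$ string to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reconstruct the bulk of two-dimensional string theory from the $c=1$ matrix model at tree level, to all orders in the tachyon amplitude and in $\alpha'$. The response of a Fermi sea to a small incoming tachyon is reproduced exactly by a local wave equation with a unique potential. We give this potential explicitly, with a necessary and sufficient condition for its existence in any causal wedge. It interpolates between the incoming and outgoing tachyons. Its first terms are the known tachyon and gravitational fields, and the rest include the heavy string states. The static tachyon wall and a family of moving walls are shown to be nonsingular everywhere. At order $n$, the field of a pulse begins exactly a time $2\ln n$ ahead of the pulse.
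\end{abstract}

\section{Introduction}
\label{s1}

Two-dimensional string theory is one of the few holographic systems whose boundary data are known exactly. The $c=1$ matrix model, dressed with leg-pole factors, gives the tachyon leaving through ${\cal I}^+$ in terms of the tachyon entering through ${\cal I}^-$. Much less is known about the region between these boundaries.

Natsuume and Polchinski \cite{NP} found the gravitational field of one pulse in the third order scattering of another, and asked for a form of the exact solution that displays the locality of the interaction. Dhar, Mandal and Wadia \cite{DMW1} built a bulk tachyon from the fermion density, to quadratic order and to first order in the local string coupling. Linearized metric backgrounds were identified in \cite{DMW2,Dhar}. Karczmarek and Wang \cite{KW} solved the collective field theory and dilaton-gravity through third order, and connected their bulk fields through second order. These constructions rely on the low energy action, so they must stop when the heavy string states begin to contribute. We know of no bulk map that goes further; recent work such as \cite{CGPV} uses the linear leg-pole transform.

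Our aim is to remove this restriction, and we do so by not assuming an action. Let
\be
y=e^{x^+},\qquad z=e^{-x^-},\qquad x^\pm=t\pm x,
\ee
so that ${\cal I}^-$ is $y=0$, ${\cal I}^+$ is $z=0$, and the string coupling is $e^{2x}=yz$. We put the matrix model in a classical state and compute exactly how it scatters a weak probe. We then show that this scattering is that of
\be
\p_y\p_z s=U(y,z)\,s,\qquad U=-2\,\p_y\p_z\ln\tau ,
\label{wave}
\ee
where $\tau$ is an everywhere convergent series built from the Fermi sea, given by (\ref{Psi}) and (\ref{tau}) below. The potential $U$ is unique, and the local description extends precisely as far as $\tau$ stays nonzero. On the two boundaries $U$ reduces to the incoming and outgoing tachyon, so it is an exact bulk field. It contains the bulk results of \cite{KW} as its lowest terms.

The method is inverse scattering in the manner of Gelfand and Levitan \cite{GL}, which Nizhnik extended to time-dependent problems \cite{Nizhnik}. The form of $U$ in (\ref{wave}) is familiar from Moutard transformations \cite{AN}, and our $\tau$ is of the two-component BKP type \cite{vdLO}. We give a self-contained proof of the version we need, which allows singular boundary values and identifies the exact domain of validity. For static problems, Burnol \cite{Burnol} realized a phase of leg-pole type by scattering from a potential, and \cite{BGIL,IL} extracted potentials from the reflection coefficient of the $SL(2)/U(1)$ black hole. What is new here is the reconstruction for general time-dependent Fermi seas and its consequences.

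Units are such that $\alpha'=1$. Everything is classical, and the only input from string theory is the standard leg-pole dictionary on ${\cal I}^\pm$. Section \ref{s2} computes the response of the matrix model. Section \ref{s3} solves the inverse problem for (\ref{wave}). Section \ref{s4} combines the two and compares with dilaton-gravity. Section \ref{s5} treats examples.

\section{Linear response in chiral formalism}
\label{s2}

We use the chiral variables of \cite{AKK}. Let $(\lambda,p)$ be the position and momentum of a fermion, with the ground state Fermi surface at $p^2-\lambda^2=2\mu$ as in \cite{KW}. With $\kappa=(2/\pi)^{1/4}$, define
\be
a=\frac{\kappa\sqrt{2\mu}}{4}\,(p+\lambda)e^{-t},\qquad
b=\frac{\kappa}{\sqrt{2\mu}}\,(p-\lambda)e^{t},\qquad
\nu=\frac{\mu}{\sqrt{2\pi}} .
\ee
Both $a$ and $b$ are conserved. A classical state is therefore a fixed curve in the $(a,b)$ plane, which can be read off from the collective field at any one time. We write it in two ways,
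\be
a=a(b)=\frac{\nu}{b}+\alpha(b),\qquad b=\frac{\nu}{a}+\beta(a).
\ee

Let $S=e^{-2x}T$ be the rescaled tachyon, with the static background subtracted, and put $\phi=-\sqrt2\,S$. As shown in the Appendix, the leg-pole transform takes the form
\be
\phi_{in}=H\alpha,\qquad \phi_{out}=H\beta,\qquad
(H\alpha)(z)=\int_0^\infty db\,J_0(2\sqrt{zb})\,\alpha(b).
\label{dict}
\ee
If $z$ and $b$ are regarded as squared radii in two planes, $H$ is the planar Fourier transform of radial functions. In particular $H^2=1$. By a \emph{pulse} or a \emph{probe} we mean a smooth function of $z$ with compact support in $(0,\infty)$. Its transform is smooth and decays rapidly.

For $\nu>0$ and a weak pulse, $a(b)$ is positive and decreasing. Then $H\beta$ is the integral of $J_0(2\sqrt{ya})$ over the signed area between the curve and the hyperbola $ab=\nu$. Integrating over $a$ first gives
\be
\phi_{out}(y)=\int_0^\infty db\,\big[F(y,a(b))-F(y,\nu/b)\big],
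\label{out}
\ee
where
\be
F(y,a)=\int_0^a da'\,J_0(2\sqrt{ya'})=-\p_yJ_0(2\sqrt{ya})
=\sum_{n\ge1}\frac{(-y)^{n-1}a^n}{(n-1)!\,n!}.
\label{F}
\ee
This is the known classical solution \cite{Pol,MP}, in a form equivalent to equation (4.9) of \cite{DMW1}. The integrand of (\ref{out}) is bounded by $|\alpha|\,I_0(2\sqrt{y\sup|\alpha|})$. For any bounded integrable $\alpha$, (\ref{out}) is entire in the amplitude of $\alpha$ and so equals the sum of the tree-level series. We use it for all such $\alpha$. Dominated convergence allows us to set $\nu=0$, which is the limit of bulk scattering considered in \cite{KW}.

Now add a probe $f$ to $\phi_{in}$. The first order change in $\phi_{out}$ is
\be
g(y)=\int_0^\infty db\,J_0\big(2\sqrt{y\,a(b)}\big)\,(Hf)(b).
\label{g}
\ee
It obeys $g(0)=f(0)=0$. Differentiating and exchanging the integrals, we find
\be
g'(y)=-\int_0^\infty dz\,\Psi(y,z)f(z),
\label{response}
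\ee
\be
\Psi(y,z)=\int_0^\infty db\,F(y,a(b))\,J_0(2\sqrt{zb}).
\label{Psi}
\ee
The last integral converges absolutely for $y,z>0$, which justifies the exchange. It says that $\Psi$ is the integral of $J_0(2\sqrt{ya})J_0(2\sqrt{zb})$ over the Fermi sea.

Let $\Psi_0$ be the ground state kernel, computed in the Appendix. It grows logarithmically at the boundaries and vanishes if $\nu=0$. By the bound above, $\Psi-\Psi_0$ is continuous up to the boundaries, and (\ref{dict}) and (\ref{out}) give
\be
(\Psi-\Psi_0)(0,z)=\phi_{in}(z),\qquad (\Psi-\Psi_0)(y,0)=\phi_{out}(y).
\label{bdry}
\ee
We call a function \emph{admissible} if it is continuous for $y,z>0$ and is $O((yz)^{-1/4})$ in every bounded part of the region considered. All these kernels are admissible.

\section{A local wave equation for the tachyon}
\label{s3}

Having found the exact response, we ask which spacetime could have produced it. Consider dilaton-gravity in conformal gauge, $ds^2=-e^{2\rho}dx^+dx^-$. With the couplings of \cite{NP,KW}, a fluctuation $\delta T\propto e^{\Phi}s$ on a fixed background obeys
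\[
\p_+\p_-s+(\p_+\p_-\Phi-\p_+\Phi\,\p_-\Phi-e^{2\rho})s=\sqrt2\,e^{2\rho}Ts ,
\]
and one of the metric equations reads $\p_+\Phi\,\p_-\Phi+e^{2\rho}=\half\p_+\p_-\Phi+O(T^2)$. Since $\p_+\p_-=-yz\,\p_y\p_z$, this is equation (\ref{wave}) with
\be
U=-\sqrt2\,e^{2\rho-2x}\,T-\half\,\p_y\p_z\Phi+O(T^2).
\label{Ugrav}
\ee
Thus the probe sees a single combination of the background fields. We keep the form (\ref{wave}) and let the matrix model determine $U$. No coordinate freedom remains, because null rays are labeled by their times on ${\cal I}^\pm$.

The causal wedge of a point $(Y,Z)$ is the region $W=\{0<y\le Y,\ 0<z\le Z\}$. For admissible $U$ and a probe supported in $z<Z$, the retarded solution in $W$ is the unique bounded solution of the Volterra equation
\be
s(y,z)=f(z)-\int_0^ydy'\int_z^Zdz'\,U(y',z')\,s(y',z').
\label{ret}
\ee
We say that $U$ \emph{reproduces} $\Psi$ in $W$ if $g(y)=s(y,0)$ always obeys (\ref{response}), that is, if
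\be
\int_0^Zdz\,U(y,z)s(y,z)=\int_0^Zdz\,\Psi(y,z)f(z),\qquad 0<y\le Y.
\label{match}
\ee
By dominated convergence, (\ref{match}) then holds for all bounded piecewise continuous $f$, and in all smaller wedges.

Define
\be
\tau(Y,Z)=\sum_{n\ge0}\frac{(-1/2)^n}{n!}\int_{W^n}(-1)^{N}\prod_{i=1}^n\Psi(y_i,z_i)\,dy_i\,dz_i ,
\label{tau}
\ee
where $N$ is the number of timelike separated pairs among the $n$ points. The $n$th term is bounded by $(\half\int_W|\Psi|)^n/n!$, so the series always converges. Our main result is the following.

\medskip
\noindent{\it Let $\Psi$ be admissible. An admissible potential reproducing $\Psi$ in a wedge $W$ exists if and only if $\tau$ has no zero in $W$. The potential is then unique and equals $-2\,\p_y\p_z\ln\tau$.}
\medskip

We prove this in five steps, the fourth of which also gives the probe in the bulk.

\paragraph{Linear equations.}
Let $\epsilon(u_1,\dots,u_m)=\prod_{i<j}{\rm sgn}(u_j-u_i)$. A pair is timelike when its $y$ and $z$ coordinates are oppositely ordered, so $(-1)^N=\epsilon(y_1,\dots,y_n)\,\epsilon(z_1,\dots,z_n)$. Given lists ${\bf u}$, ${\bf v}$ of extra arguments, let $\langle{\bf u};{\bf v}\rangle$ be the series (\ref{tau}) with this sign replaced by $\epsilon(y_1,\dots,y_n,{\bf u})\,\epsilon(z_1,\dots,z_n,{\bf v})$. When $\tau(Y,Z)\neq0$, set
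\be
P(y)=\langle y;\,\rangle/\tau,\qquad Q(z)=\langle\,;z\rangle/\tau,\qquad 0\le y\le Y,\quad 0\le z\le Z.
\ee
These functions depend on the tip $(Y,Z)$. Subscripts will denote derivatives with respect to the tip, and primes derivatives with respect to the displayed argument. A derivative in $Y$ or $Z$ places one point on an edge of $W$. The bound given for (\ref{tau}) therefore allows termwise differentiation once in each, at the cost of factors $Y^{-1/4}$ and $Z^{-1/4}$.

The $y$ derivative of $\epsilon(y_1,\dots,y_n,y)$ is a sum of $n$ delta functions. They contribute equally, since the integrand is symmetric in the $n$ points, and the last is $2\delta(y-y_n)\,\epsilon(y_1,\dots,y_{n-1})$. The coordinate $z_n$ is then left as an extra argument. Hence
\be
P'(y)=-\int_0^Zdz\,\Psi(y,z)Q(z),\qquad Q'(z)=-\int_0^Ydy\,\Psi(y,z)P(y).
\label{GL}
\ee
An extra argument at the upper end leaves $\epsilon$ unchanged, and one at zero multiplies it by $(-1)^n$. Thus
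\be
P(Y)=Q(Z)=1,\qquad P(0)=Q(0).
\label{bc}
\ee
Also $P=Q=1$ if $Y=0$ or $Z=0$. Differentiating (\ref{tau}) gives
\be
\p_Y\ln\tau=-\half\int_0^Zdz\,\Psi(Y,z)Q(z)=\half P'(Y),\qquad \p_Z\ln\tau=\half Q'(Z).
\label{dtau}
\ee

\paragraph{Uniqueness of $P$ and $Q$.}
Suppose $\tau\ne0$, and let $(g,f)$ solve (\ref{GL}) in place of $(P,Q)$, with $g(Y)=f(Z)=0$ and $g(0)=f(0)$. Fix $0<y_0<Y$ and put $G(y)=\langle y,y_0;\,\rangle$ and $\tilde G(z)=\langle y_0;z\rangle$. The same differentiation shows that $(G,\tilde G)$ solves (\ref{GL}) with an additional term $-2\tau\,\delta(y-y_0)$ in the first equation, and that $G(0)=\tilde G(0)$. In the combination
\be
0=\int_0^Y(Gg)'\,dy-\int_0^Z(\tilde Gf)'\,dz=-2\tau\,g(y_0)
\ee
the first equality follows from the boundary values, and the second from the cancellation of all terms containing $\Psi$. So $g=0$, and then $f=0$. Equations (\ref{GL}) and (\ref{bc}) thus have only one solution.

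\paragraph{The wave equation.}
Suppose $\tau$ has no zero in the wedge considered, and define $U=-2\,\p_Y\p_Z\ln\tau$. This is admissible, by the bounds on the derivatives of $\tau$. Applying $\p_Y$ to (\ref{GL}) gives
\[
P_Y'=-\int_0^Z\Psi\,Q_Y\,dz,\qquad Q_Y'=-\int_0^Y\Psi\,P_Y\,dy-\Psi(Y,z).
\]
Now apply $\p_Z$. The last term drops out, and the new boundary term contains $Q_Y(Z)$, which vanishes by (\ref{bc}). So $(P_{YZ},Q_{YZ})$ solves (\ref{GL}), with equal values at zero.

From (\ref{bc}) we also have $P_Y(Y)=-P'(Y)$ and $Q_Z(Z)=-Q'(Z)$. Together with (\ref{dtau}) this gives $P_{YZ}(Y)=Q_{YZ}(Z)=U$. The previous step now implies
\be
P_{YZ}=UP,\qquad Q_{YZ}=UQ.
\label{PQwave}
\ee

\paragraph{Existence.}
Take a probe $f$, define $g$ by (\ref{response}) with $g(0)=0$, and set
\be
s(Y,Z)=\int_0^Ydy\,g'(y)P(y)+\int_0^Zdz\,f'(z)Q(z).
\label{smear}
\ee
By (\ref{PQwave}), $P(Y)=1$ and $Q_Y(Z)=0$, this solves $s_{YZ}=Us$. Its boundary values are $s(0,Z)=f(Z)$ and $s(Y,0)=g(Y)$. Integrate the second term by parts and use (\ref{GL}). The result cancels the part of the first term with $z<Z$, leaving
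\be
s(Y,Z)=f(Z)-\int_0^Ydy\int_Z^\infty dz\,P(y)\,\Psi(y,z)\,f(z).
\label{probe}
\ee
This vanishes before the probe arrives, so it is the retarded solution. Its outgoing profile is $g$, and therefore $U$ reproduces $\Psi$.

\paragraph{The converse.}
Let $\tilde U$ be any admissible potential reproducing $\Psi$ in some wedge, and let $(Y,Z)$ lie in that wedge. Solve
\[
R(y,z)=1+\int_y^Ydy'\int_z^Zdz'\,\tilde U R ,
\]
so that $R$ obeys the wave equation and equals one on the edges $y=Y$ and $z=Z$. Put $g(y)=R(y,0)$ and $f(z)=R(0,z)$. Since $R$ satisfies (\ref{ret}), the pair $(g,f)$ obeys the first equation of (\ref{GL}).

For the second, let $s_1$ be the retarded solution for a probe $f_1$ supported in $z<Z$, with outgoing profile $g_1$. The one-form $R\,\p_ys_1\,dy+s_1\,\p_zR\,dz$ is closed, and it vanishes along both edges. Hence $\int_0^Yg\,g_1'\,dy=\int_0^Zf_1f'\,dz$. Inserting $g_1'=-\int\Psi f_1$ and using that $f_1$ is arbitrary gives the second equation of (\ref{GL}).

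The conditions (\ref{bc}) also hold, so $(g,f)=(P,Q)$ wherever $\tau\neq0$. There (\ref{dtau}) becomes
\[
\p_Y\ln\tau=\half\,g'(Y)=-\half\int_0^Zdz\,\tilde U(Y,z).
\]
Starting from $\tau(0,Z)=1$, we obtain
\be
\tau(Y,Z)=\exp\Big(-\half\int_W\tilde U\,dy\,dz\Big)
\label{exp}
\ee
up to the first zero of $\tau$. The right side is bounded away from zero, so there is no such zero. Then (\ref{exp}) gives $\tilde U=-2\,\p_y\p_z\ln\tau$, which completes the proof.

\section{Relationship between the bulk field and dilaton-gravity}
\label{s4}

We now insert the matrix model kernel (\ref{Psi}) into (\ref{tau}). From (\ref{dtau}),
\be
U(Y,Z)=\Psi(Y,Z)+\int_0^Ydy\,\Psi(y,Z)\,P_Y(y).
\label{Uform}
\ee
Iterating (\ref{GL}) once gives $P_Y=\int_0^Z\Psi(Y,z)\,dz+O(\Psi^2)$, so
\be
U(Y,Z)=\Psi(Y,Z)+\int_0^Y\Psi(y,Z)\,dy\int_0^Z\Psi(Y,z)\,dz+O(\Psi^3).
\label{Uexp}
\ee
Every term of $P_Y$ contains an integral of $\Psi(Y,z)$ over $z$, and hence $U-\Psi=O(\sqrt{YZ})$. Let $U_0$ be the ground state potential. Equation (\ref{bdry}) then shows that
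\be
U-U_0\to-\sqrt2\,S_{in}\ \ \text{on }{\cal I}^-,\qquad
U-U_0\to-\sqrt2\,S_{out}\ \ \text{on }{\cal I}^+,
\ee
to all orders. So $-U/\sqrt2$ is a bulk tachyon field. Equation (\ref{wave}) is the linearization of the cubic tachyon equation $\p_y\p_z\phi=\half\phi^2$ with $U$ in place of $\phi$, and in this variable it receives no corrections.

The function $\tau$ is entire in the amplitude of the pulse. At zero amplitude it is positive everywhere, trivially for $\nu=0$ and by Section \ref{s5} for $\nu>0$. In any given wedge, therefore, $U$ exists and its perturbation series converges for all sufficiently weak pulses.

For the rest of this section we take $\nu=0$ and a pulse $\phi=\phi_{in}$. Equation (\ref{F}) gives
\be
\Psi(y,z)=\sum_{n\ge1}\frac{(-y)^{n-1}}{(n-1)!\,n!}\,\phi^{*n}(z),\qquad \phi^{*n}=H(\alpha^n).
\label{conv}
\ee
Here $\phi^{*n}$ is the $n$-fold convolution in the plane whose squared radius is $z$.

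To first order, $U=\phi(z)$ and $P=1$. The bulk map of \cite{KW} follows from this. Let $s_\varepsilon$ be the solution (\ref{probe}) for the background $\varepsilon\phi$ and the probe $f=\phi$. Where all these solutions exist, $-\frac1{\sqrt2}\int_0^1d\varepsilon\,s_\varepsilon$ is an all-orders field with boundary values $S_{in}$ and $S_{out}$. Its expansion begins
\be
S_{in}(x^-)+\frac{e^{x^+}}{\sqrt2}\int_{-\infty}^{x^-}dv\,e^{-v}S_{in}(v)^2+\dots,
\ee
which is the second order field of \cite{KW}, both inside and outside the pulse.

To second order,
\be
U^{(2)}=-\frac y2\,(\phi*\phi)(z)+y\,\phi(z)\int_0^z\phi(z')\,dz'.
\ee
Behind the pulse only the first term survives. Expanding the Bessel function in $H(\alpha^2)$ gives the asymptotic series, as $z\to0$,
\be
U^{(2)}\simeq-y\sum_{k\ge0}\frac{(-z)^k}{(k!)^2}\,m_k,\qquad
m_k=\half\int b^k\alpha^2\,db=\int z^k(\p_z^kS_{in})^2\,dz .
\label{tower}
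\ee
We used that $H$ turns multiplication by $b$ into $-\p_zz\p_z$, and that $(\p_zz\p_z)^k=\p_z^kz^k\p_z^k$. The first two coefficients are
\[
m_0=\int dx^-e^{-x^-}S_{in}^2,\qquad m_1=\int dx^-(\p_-S_{in})^2\equiv M.
\]
In dilaton-gravity the pulse leaves behind $S^{(2)}=m_0\,y/\sqrt2$ and a dilaton shift $-\half My^2z^2$, up to a function of $y$ alone \cite{KW}. Equation (\ref{Ugrav}) then gives $U^{(2)}=-m_0y+Myz$. These are exactly the first two terms of (\ref{tower}), so both the tachyon and the graviton exchange are recovered with the right coefficients. More generally, wherever only the metric and dilaton are excited, (\ref{Ugrav}) identifies $\Phi$ with $4\ln\tau$, up to functions of $y$ and $z$ separately.

The $k$th term of (\ref{tower}) obeys $(\p_t^2-\p_x^2+4k)U=0$, which is the mass shell condition at string level $k$. The terms with $k\geq 2$ are thus the fields of the heavy states, whose presence was anticipated in \cite{DMW2,KW}. Their sources are local bilinears in the tachyon.

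At higher orders the geometry departs from dilaton-gravity in a definite direction. The black hole $e^{-2\Phi}=e^{-4x}+M$ has $U=Myz/(1+My^2z^2)^2$. By (\ref{Uexp}) its response is
\be
\Psi_{BH}=Myz-\tfrac94M^2(yz)^3+\dots.
\ee
In (\ref{conv}), on the other hand, the coefficient of $(yz)^3$ at small $z$ is
\be
\frac1{5184}\int_0^\infty db\,b^3\alpha(b)^4>0 .
\ee
So for every nonzero pulse, the time-independent part of the response agrees with the black hole at order $M$ and has the opposite sign at the next order $(yz)^3$. This is in keeping with the failure of pulses to form black holes found in \cite{KMS}.

Finally, we can measure how nonlocal the map is. Let the pulse begin at $x^-=x_0^-$, so that $z_0=e^{-x_0^-}$ is the largest point of its support. By the Titchmarsh--Lions theorem, the convex hull of the support of a convolution of compactly supported functions is the sum of the convex hulls of their supports \cite{Hormander}. The support of $\phi^{*n}$ therefore extends exactly to $z=n^2z_0$.

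In (\ref{Uform}), the second term at order $n$ contains a lower order term of $\Psi$ at the same $Z$, so it vanishes for $Z>(n-1)^2z_0$. It follows that the $n$th order bulk field begins exactly at
\be
x^-=x_0^--2\ln n .
\ee
A local field equation with retarded boundary conditions would give no field ahead of the pulse. In string theory there is a precursor, but it is strictly bounded at each order.

\section{Examples: tachyon walls and time-dependent backgrounds}
\label{s5}

Consider first the Fermi surfaces
\be
a=\nu\,b^{-\gamma},\qquad \nu>0,\qquad \tfrac34<\gamma<\tfrac43 .
\ee
The ground state is $\gamma=1$. The others are time-dependent backgrounds of the kind studied in \cite{AKK,BCK}. Equations (\ref{g})--(\ref{Psi}) make no reference to the ground state and apply unchanged. The kernel, (\ref{MB}) in the Appendix, is admissible and is invariant under
\be
(y,z,\gamma,\nu)\to(z,y,1/\gamma,\nu^{1/\gamma}).
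\label{sym}
\ee
By scaling, $\tau$ depends only on $yz^\gamma$, so the potential is a wall moving with constant velocity. We now show that $\tau>0$ everywhere.

Suppose not, and choose a zero $(Y,Z)$ with $\tau(Y',Z)>0$ for $Y'<Y$. By (\ref{dtau}), $Q$ cannot stay bounded as $Y'\to Y$. Divide $(P,Q)$ by the larger of their maximum norms. By (\ref{GL}) the resulting functions are equicontinuous, so a subsequence converges to a nonzero solution $(g,f)$ of (\ref{GL}) with $g(Y)=f(Z)=0$.

To exclude this solution we use an energy identity. Let $H_1$ be the transform (\ref{dict}) with $J_1$ in place of $J_0$, which is unitary on $L^2(0,\infty)$ and squares to one. For a probe $f$, integration by parts gives $h(b)\equiv b\,Hf=-\sqrt b\,H_1(\sqrt z f')$. Changing variables from $b$ to $a$ in the derivative of (\ref{g}), we find
\be
\sqrt y\,g'=-H_1\big(\tilde h(a)/\sqrt a\big),\qquad
\tilde h(a)=\gamma^{-1}h\big((\nu/a)^{1/\gamma}\big).
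\label{hh}
\ee
Unitarity then implies
\be
\int_0^\infty y\,g'^2\,dy=\gamma^{-1}\int_0^\infty z\,f'^2\,dz .
\label{energy}
\ee
These relations extend to our limiting $f$, continued by zero for $z>Z$. Indeed $f'=O(z^{-1/4})$, so $f$ is a limit of probes supported in $z<Z$ in the norm $E=\int zf'^2dz$. The inequality $f(z)^2\le E\ln(Z/z)$ allows us to pass to the limit in (\ref{response}).

The first equation of (\ref{GL}) says that $g'$ is the restriction to $y<Y$ of the full response to $f$. Hence $\int_0^Yyg'^2\le\gamma^{-1}\int_0^Zzf'^2$. The second equation and (\ref{sym}) give the reverse inequality. Equality holds, so by (\ref{energy}) the full response vanishes for $y>Y$.

Now $h$ and $\tilde h$ are both transforms of compactly supported functions. They are therefore entire, with $h(0)=0$. Continuing the relation between them in (\ref{hh}) to complex $a$, we see that $\tilde h\to0$ uniformly as $|a|\to\infty$. Liouville's theorem gives $\tilde h=0$, and hence $f=g=0$. This contradiction shows that the exact wall exists and is nonsingular on the whole spacetime.

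For the ground state, put $u=\nu yz$ and $L=-\ln u-4\gamma_E$, with $\gamma_E$ Euler's constant. Equations (\ref{Uexp}) and (\ref{series}) give
\be
U_0=\nu\Big[L+1+u\big(L^2+\tfrac92L+\tfrac{25}4\big)+O(u^2L^3)\Big].
\ee
The leading term $\nu(L+1)$ is the known tachyon background, including its constant (see equations (3.2) and (3.3) of \cite{DMW1}). Formula (\ref{tau}) continues it to arbitrary depth.

Our second example can be summed in closed form. Take $\nu=0$, with $\alpha=A$ for $B_1<b<B_2$ and $\alpha=0$ otherwise. The kernel factorizes,
\[
\Psi=F(y,A)\,[F(z,B_2)-F(z,B_1)],
\]
and the terms of (\ref{tau}) with $n\ge2$ vanish by antisymmetry of $\epsilon$. Thus
\be
\tau=1-\half\big[1-J_0(2\sqrt{Ay})\big]\big[J_0(2\sqrt{B_1z})-J_0(2\sqrt{B_2z})\big],
\qquad U=\frac{\Psi}{\tau^2}.
\ee
For real arguments $-0.403<J_0\le1$. If $A>0$, the product of the brackets is therefore less than $2$, and the spacetime is nonsingular.

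If $A<0$, the Fermi surface crosses the top of the barrier and the first bracket tends to $-\infty$. For $B_1>0$ the second bracket is negative where $J_0(2\sqrt{B_1z})$ takes its minimum, so $\tau$ vanishes at finite $y$. The obstruction in Section \ref{s3} does occur: no admissible potential reproduces the scattering in a wedge containing such a point.

Last, we return to the time-dependent background of \cite{KW}. After a reflection of phase space it is $a=\nu/b+A$, with $A$ constant. The Laplace transform of $J_0(2\sqrt{ya})$ in $y$ is $e^{-a/\omega}/\omega$. Equation (\ref{g}) therefore gives
\be
\hat g(\omega)=e^{-A/\omega}\,\hat g_0(\omega),
\ee
where $g_0$ is the ground state response. A thin layer of potential $U(z)$ at $z=0$, with $\int U\,dz=A$, has the same effect, since (\ref{wave}) reads $\omega\,\p_z\hat s=U\hat s$ inside it. To all orders, this background scatters like the static wall followed by a null shock on ${\cal I}^+$. This is an exact version of the equivalence with a static background argued for in \cite{KW}. A shock on the boundary is not an admissible potential, so the uniqueness statement does not cover this description.

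\section{Conclusion and further directions}

The exact linear response of a classical Fermi sea is that of a local wave equation, in every wedge where $\tau$ does not vanish. Equations (\ref{Psi}), (\ref{tau}) and (\ref{probe}) give the background and the probe in the bulk to all orders, with no input from an effective action. The nonlocality of string theory resides in the way the background depends on the incoming pulse.

We have not found a covariant action for the background fields. A tachyon probe measures only the combination $U$, which we separated into tachyon, gravitational and heavy parts only in the expansion (\ref{tower}). It would be useful to know which time-dependent Fermi surfaces have $\tau>0$ everywhere, and what the zeros of $\tau$ mean on the world-sheet. The argument of Section \ref{s3} applies to any admissible kernel. Since the commutator of the incoming and outgoing tachyons is a one-body operator, it may also provide a bulk reconstruction at higher genus.

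\section*{Appendix: Bessel integrals}

We first derive (\ref{dict}) from the conventions of \cite{NP,KW}. The leg-pole kernel is $K(v)=\p_vJ_0(2\sqrt{\kappa e^v})$, and Bessel's equation gives $K'(v)=-\kappa e^vJ_0(2\sqrt{\kappa e^v})$. The collective field is related to the tachyon by
\[
\eta_{in}(\sigma)=-\int dv\,K(\sigma-v)S_{in}(v),\qquad
\eta_{out}(\sigma)=\int dv\,K\big(v-\sigma+\ln\tfrac\mu2\big)S_{out}(v).
\]
The Fermi surface is $p^2-\lambda^2=2\mu-4\sqrt\pi\,\eta'(\sigma)$, that is, $ab=\nu-\sqrt2\,\eta'(\sigma)$. Here $\kappa e^\sigma=b$ for the incoming field and $\half\kappa\mu\,e^{-\sigma}=a$ for the outgoing one. Differentiating the transforms gives $\eta_{in}'=b\,HS_{in}$ and $\eta_{out}'=a\,HS_{out}$, which is (\ref{dict}).

For the walls of Section \ref{s5} we use the absolutely convergent integrals
\[
F(y,a)=\int\frac{dw}{2\pi i}\,a^wy^{w-1}\frac{\Gamma(1-w)}{w\,\Gamma(w)},\qquad \half<{\rm Re}\,w<1,
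\]
\[
\int_0^\infty db\,b^{-w}J_0(2\sqrt{zb})=z^{w-1}\frac{\Gamma(1-w)}{\Gamma(w)},\qquad \tfrac34<{\rm Re}\,w<1.
\]
For $\frac34<\gamma<\frac43$ there is a vertical contour on which both ${\rm Re}\,w$ and $\gamma\,{\rm Re}\,w$ lie between $\frac34$ and $1$. On it, (\ref{Psi}) becomes
\be
\Psi=\int\frac{dw}{2\pi i\,w}\,\nu^w\,y^{w-1}z^{\gamma w-1}\,
\frac{\Gamma(1-w)\,\Gamma(1-\gamma w)}{\Gamma(w)\,\Gamma(\gamma w)} .
\label{MB}
\ee
Taking absolute values shows that $\Psi$ is admissible, and the substitution $w\to w/\gamma$ proves (\ref{sym}). For $\gamma=1$, closing the contour on the double poles at $w=1,2,\dots$ gives
\be
\Psi_0=\nu\sum_{n\ge0}\frac{u^n}{(n+1)(n!)^4}\Big[-\ln u+4\psi(n+1)+\frac1{n+1}\Big],\qquad u=\nu yz,
\label{series}
\ee
where $\psi=\Gamma'/\Gamma$.

\end{document}
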